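\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbf K}
\newcommand{\ep}{\varepsilon}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Poin}{\operatorname{Poin}}

\title{Reciprocals of linear forms and the M\"obius recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C(\Delta)$ be the algebra generated by the reciprocals of a finite set $\Delta$ of nonzero linear forms. Terao found minimal generators of $C(\Delta)$ as a module over the differential operators with constant coefficients, and computed its Poincar\'e series. We give a short self-contained proof of both theorems. The generators come from Euler's identity for homogeneous functions. The series comes from multiplying by a single form in $\Delta$, which yields the recursion defining the M\"obius function. The freeness theorem of Brion--Vergne and the dimension formula of Orlik--Terao, on which the original proof rests, follow as corollaries.

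\medskip\noindent
{\it Mathematics Subject Classification (2020): 52C35, 13D40, 13N10, 32S22}
\end{abstract}

\section{Introduction and main results}

Fix a field $\K$, an $\ell$-dimensional $\K$-vector space $V$, and a finite set $\Delta$ of nonzero linear forms on $V$. Write $\K(V)$ for the field of rational functions on $V$. By a \emph{tuple} we mean a finite sequence $\ep=(\alpha_1,\dots,\alpha_p)$ of elements of $\Delta$, with repetitions allowed. Put
\[
\phi_\ep=\frac1{\alpha_1\cdots\alpha_p},\qquad
V(\ep)=\ker\alpha_1\cap\dots\cap\ker\alpha_p .
\]
For the empty tuple, $\phi_\ep=1$ and $V(\ep)=V$.

\begin{definition}
The algebra $C=C(\Delta)\subseteq\K(V)$ is the $\K$-span of all the $\phi_\ep$, graded by $\deg\phi_\ep=p$. The $\phi_\ep$ with $\ep$ linearly independent span a subspace $AO$, and those with $\ep$ linearly dependent span a subspace $J$. A tuple with a repeated entry counts as dependent.
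\end{definition}

\begin{definition}
The ring $\partial(V)$ is the polynomial algebra generated by the directional derivatives $\partial_v$ $(v\in V)$, graded by $\deg\partial_v=1$. The ideal generated by the $\partial_v$ is denoted by $\partial(V)_+$.
\end{definition}

Differentiation makes $C$ a graded $\partial(V)$-module. The main results of Terao's paper \cite{Te} are the following two theorems, numbered here as in its arXiv version.

\begin{theorem}[Terao]\label{gen}
Suppose that $\K$ has characteristic zero. Then
\begin{enumerate}
\item[\rm(1)] every $\K$-basis of $AO$ is a minimal generating set of the $\partial(V)$-module $C$,
\item[\rm(2)] $C=\partial(V)_+C\oplus AO$, and
\item[\rm(3)] $\partial(V)_+C=J$, and this subspace is an ideal of $C$.
\end{enumerate}
\end{theorem}

The kernels of the forms in $\Delta$ make up a hyperplane arrangement $\A$. Its intersection lattice $L$ is the set of all subspaces $V(\ep)$. The M\"obius function $\mu$ on $L$ is determined by
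\begin{equation}\label{mobius}
\mu(V)=1,\qquad \sum_{Y\in L,\ Y\supseteq Z}\mu(Y)=0\quad(Z\in L,\ Z\ne V),
\end{equation}
and the Poincar\'e polynomial of $\A$ is $\Poin(\A,t)=\sum_{X\in L}\mu(X)(-t)^{\codim X}$. For a graded vector space $M$ we write $\Poin(M,t)=\sum_p(\dim M_p)\,t^p$.

\begin{theorem}[Terao; Berget \cite{Be} in positive characteristic]\label{series}
Over any field,
\[
\Poin(C,t)=\Poin\Bigl(\A,\frac t{1-t}\Bigr).
\]
\end{theorem}

For $X\in L$, let $C_X$ be the span of the $\phi_\ep$ with $V(\ep)=X$, and let $AO_X$ be its part of degree $\codim X$. Terao deduced his theorems from the two facts below, together with further results of \cite{OT}. Here they are consequences.

\begin{corollary}\label{cor}
Let $X\in L$.
\begin{enumerate}
\item[\rm(1)] {\rm(Orlik--Terao \cite{OT})} $\dim AO_X=(-1)^{\codim X}\mu(X)$.
\item[\rm(2)] {\rm(Brion--Vergne \cite{BV})} In characteristic zero, differentiation induces an isomorphism $\partial(V/X)\otimes_\K AO_X\simeq C_X$.
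\end{enumerate}
\end{corollary}

Other proofs of Theorem~\ref{series} are known. Proudfoot and Speyer \cite{PS} degenerate $C$ to the Stanley--Reisner ring of the broken circuit complex, using a degree computation by deletion and contraction. The formula then follows by counting faces \cite{LR}. Berget \cite{Be} combines a straightening algorithm with deletion and contraction, and passes through the Tutte polynomial. De Concini and Procesi \cite{DP} treat the related module of polar parts by broken circuits, Weyl algebra modules and residues.

The proof below needs none of these tools. It does not order $\Delta$, construct a basis, or pass to a second arrangement, and it quotes no theorem about arrangements or matroids. Its main step is the identity
\[
\alpha\,C_X=\bigoplus_{Y\cap\ker\alpha=X}C_Y
\qquad(\alpha\in\Delta,\ X\subseteq\ker\alpha),
\]
which turns into \eqref{mobius} when one takes Poincar\'e series.

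Several ingredients have earlier sources. Proposition~\ref{direct} is due to Orlik and Terao \cite[Lemma 3.2]{OT}, \cite[Proposition 2.1]{Te}. The retraction by which we prove it appears in \cite{PS} and \cite[\S3.1]{DGT}, where it comes from a presentation of $C$. We obtain it by evaluating at infinity, in the spirit of \cite{BV}. The partial fraction step in Proposition~\ref{exchange} and the use of Euler's identity to write a homogeneous function as a divergence are classical. The recursion \eqref{weisner} is the one that Weisner \cite{We} proved for $\mu$.

The closest precedent we know for the main step is in \cite[\S4]{BV}. To prove that the no-broken-circuit fractions are independent, Brion and Vergne factor out the first form and group terms by the span of the remaining forms. This amounts to the lowest degree of our identity. Also, \cite[\S3.1]{DGT} uses multiplication by $1/\alpha$ to compute the series of $C/\alpha^{-1}C$, taking Theorem~\ref{series} as known. Our contribution is to observe that the identity holds in all degrees for an elementary reason and determines the series without prior knowledge of freeness or of $\dim AO_X$.

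\begin{example}
Take $V=\K^2$, $\Delta=\{x,y,x+y\}$ and $u=t/(1-t)$. For each of the three lines $H\in\A$ we have $\Poin(C_H,t)=u$. The identity
\[
x\,C_{\{0\}}=C_{\{0\}}\oplus C_{\ker y}\oplus C_{\ker(x+y)}
\]
shows that $P=\Poin(C_{\{0\}},t)$ satisfies $t^{-1}P=P+2u$. Thus $P=2u^2$ and $\Poin(C,t)=1+3u+2u^2$.
\end{example}

\section{Proofs}

The letters $X,Y,Z$ always denote elements of $L$. For $\ep=(\alpha_1,\dots,\alpha_p)$, let $\ep_i$ be the tuple obtained by omitting the $i$th entry, and let $(\ep,\alpha)$ be the tuple obtained by appending $\alpha$.

\begin{proposition}\label{direct}
$C=\bigoplus_{X}C_X$.
\end{proposition}

\begin{proof}
The $C_X$ span $C$ by definition. Suppose that $\sum_Y f_Y=0$, where the $f_Y\in C_Y$ are not all zero. Take $X$ maximal under inclusion with $f_X\ne0$, and write $V=X\oplus W$. For a new variable $s$, consider the substitution
\[
\K(V)\to\K(V)(s),\qquad f(x+w)\mapsto f(sx+w)\quad(x\in X,\ w\in W).
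\]
It sends $1/\alpha$ to $1/(s\alpha(x)+\alpha(w))$. This equals $1/\alpha$ if $\alpha$ vanishes on $X$, and it is zero at $s=\infty$ otherwise. So substituting and then evaluating at $s=\infty$ is a linear map on $C$ which fixes $C_Y$ pointwise when $Y\supseteq X$ and kills every other $C_Y$. By the maximality of $X$, it takes the relation $\sum_Yf_Y=0$ to $f_X=0$, a contradiction.
\end{proof}

\begin{proposition}\label{exchange}
Let $\alpha\in\Delta$, $H=\ker\alpha$ and $X\subseteq H$. Then
\[
\alpha\,C_X=\bigoplus_{Y\cap H=X}C_Y .
\]
\end{proposition}

\begin{proof}
The sum is direct by Proposition~\ref{direct}. If $V(\ep)\cap H=X$, then $\phi_\ep=\alpha\,\phi_{(\ep,\alpha)}\in\alpha\,C_X$. This gives the inclusion $\supseteq$.

Now let $\ep=(\alpha_1,\dots,\alpha_p)$ satisfy $V(\ep)=X$. Since $\alpha$ vanishes on $X$, we can write $\alpha=\sum_i c_i\alpha_i$ with $c_i\in\K$. Hence
\[
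\alpha\,\phi_\ep=\sum_{c_i\ne0}c_i\,\phi_{\ep_i}.
\]
When $c_i\neq0$, the tuples $(\ep_i,\alpha)$ and $\ep$ have the same span, so $V(\ep_i)\cap H=X$. This gives the inclusion $\subseteq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
(3) Appending an entry to a dependent tuple leaves it dependent, so $J$ is an ideal. For $\ep=(\alpha_1,\dots,\alpha_p)$ and $v\in V$ we have
\begin{equation}\label{leibniz}
\partial_v\phi_\ep=-\sum_{i=1}^p\alpha_i(v)\,\phi_{(\ep,\alpha_i)} .
\end{equation}
Each tuple on the right has a repeated entry. Therefore $\partial(V)_+C\subseteq J$.

Conversely, let $\ep$ be dependent, of rank $r<p$. Reorder it so that $\alpha_1,\dots,\alpha_r$ are independent, and choose coordinates $x_1,\dots,x_\ell$ with $x_i=\alpha_i$ for $i\le r$. Then $\phi_\ep$ is a function of $x_1,\dots,x_r$ alone, homogeneous of degree $-p$ in these variables. Euler's identity gives
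\[
(r-p)\,\phi_\ep=\sum_{i=1}^r\frac{\partial}{\partial x_i}(x_i\phi_\ep)
=\sum_{i=1}^r\frac{\partial}{\partial x_i}\phi_{\ep_i}\ \in\ \partial(V)_+C .
\]
As $r-p\ne0$ in $\K$, we conclude that $J\subseteq\partial(V)_+C$.

(2) By Proposition~\ref{direct}, $C$ is the direct sum of the homogeneous pieces $(C_X)_p$. A tuple $\ep$ of length $p$ is independent exactly when $p=\codim V(\ep)$. So $AO$ is the sum of the pieces with $p=\codim X$, and $J$ is the sum of the others. Thus $C=J\oplus AO$, and (3) applies.

(1) By (2), $C_0=AO_0$ and $C_p=AO_p+\sum_{v\in V}\partial_vC_{p-1}$ for $p\geq1$. Induction on $p$ shows that $AO$ generates $C$, and hence so does any basis of $AO$. Every generating set spans the vector space $C/\partial(V)_+C\simeq AO$, so none has fewer than $\dim AO$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series}]
Put $u=t/(1-t)$, and define Laurent series $m(X)\in\mathbf Q((t))$ by
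\[
\Poin(C_X,t)=m(X)\,(-u)^{\codim X}.
\]
By Proposition~\ref{direct}, it suffices to prove that $m=\mu$. Since $C_V=\K$, we have $m(V)=1$.

Let $\alpha$, $H$ and $X$ be as in Proposition~\ref{exchange}. Multiplication by $\alpha$ is injective and lowers degrees by one, so
\[
t^{-1}\Poin(C_X,t)=\sum_{Y\cap H=X}\Poin(C_Y,t).
\]
One term on the right has $Y=X$, and all the others have $\codim Y=\codim X-1$. Move the term $Y=X$ to the left, use $t^{-1}-1=u^{-1}$, and divide by $(-u)^{\codim X-1}$. The left side becomes $-m(X)$, and each remaining term on the right becomes $m(Y)$. Hence
\begin{equation}\label{weisner}
\sum_{Y\cap H=X}m(Y)=0 .
\end{equation}
Given $Z\ne V$, choose $H\in\A$ containing $Z$. Then $Y\supseteq Z$ if and only if $Y\cap H\supseteq Z$. Adding \eqref{weisner} over all $X$ with $Z\subseteq X\subseteq H$ therefore gives $\sum_{Y\supseteq Z}m(Y)=0$. Thus $m$ satisfies \eqref{mobius}, and $m=\mu$.
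\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $r=\codim X$. We have just shown that
\[
\Poin(C_X,t)=(-1)^r\mu(X)\,\frac{t^r}{(1-t)^r}.
\]
Taking the coefficient of $t^r$ gives (1).

By \eqref{leibniz}, $C_X$ is a $\partial(V)$-submodule killed by $\partial_v$ for $v\in X$, so it is a $\partial(V/X)$-module. The projection $C\to C_X$ is $\partial(V)$-linear and maps $AO$ onto $AO_X$. Hence the graded map $\partial(V/X)\otimes_\K AO_X\to C_X$ is surjective by Theorem~\ref{gen}(1). By (1), both sides have the same Poincar\'e series, so the map is bijective.
\end{proof}

\begin{remark}
Explicit bases can also be read off. In degree $\codim X-1$, Proposition~\ref{exchange} says that
\[
\alpha\,AO_X=\bigoplus_{Y\cap H=X,\ Y\ne X}AO_Y .
\]
Order $\Delta$, take $\alpha$ to be the first form vanishing on $X$, and argue by induction on $r=\codim X$. This shows that $AO_X$ has a basis consisting of the $\phi_\ep$ for which $\ep=(\beta_1,\dots,\beta_r)$ satisfies $V(\ep)=X$ and each $\beta_k$ is the first element of $\Delta$ in the span of $\beta_k,\dots,\beta_r$. This is the no-broken-circuit basis of \cite{OT}.
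\end{remark}

\end{document}
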